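\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\coh}{H}
\DeclareMathOperator{\dist}{dist}

\def\bC{{\mathbb{C}}}
\def\bP{{\mathbb{P}}}
\def\cE{{\mathscr{E}}}
\def\cH{{\mathscr{H}}}
\def\cI{{\mathscr{I}}}
\def\cJ{{\mathscr{J}}}
\def\cK{{\mathscr{K}}}
\def\cL{{\mathscr{L}}}
\def\cM{{\mathscr{M}}}
\def\cN{{\mathscr{N}}}
\def\cO{{\mathscr{O}}}
\def\fm{{\mathfrak{m}}}
\def\dbar{{\bar\partial}}

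\title[Algebraic attracting sets]{Algebraic attracting sets in projective space: rational connectedness and Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an algebraic attracting set of an endomorphism of $\mathbb{P}^N$ of degree at least two. We prove that its positive-dimensional irreducible components are rationally connected and have Picard number one, whatever their singularities. Conversely, every finite image of a projective space is an attracting set. In particular, the proper algebraic subsets of $\mathbb{P}^2$ which are attracting sets are exactly the finite unions of points and rational curves.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Fix $N\geq 2$ and consider a holomorphic self-map $f$ of the complex projective space $\bP^N$, of algebraic degree $d\geq2$. A nonempty open set $U\subset\bP^N$ is a \emph{trapping region} if $f(U)$ is relatively compact in $U$. The compact set
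\[
A:=\bigcap_{n\geq0}f^n(U)
\]
is then an \emph{attracting set}. No transitivity is required. We call $A$ \emph{algebraic} if it is an algebraic subset of $\bP^N$. The basic examples are attracting cycles, and unions of coordinate subspaces under a power map. The general theory of attracting sets is due to Forn\ae ss--Weickert~\cite{FW}, Forn\ae ss--Sibony~\cite{FS}, Dinh~\cite{Dinh} and Taflin~\cite{Taflin}. Algebraic attracting sets are also its main source of examples: trapping regions persist under perturbation, and the first nonalgebraic attractors were obtained by perturbing algebraic ones (see \cite{JW,FS}).

We study the following problem: \emph{which algebraic sets are attracting sets of some endomorphism?} Invariance alone leaves a lot of room. By a theorem of Fakhruddin~\cite{Fakhruddin}, every polarized endomorphism of a projective variety extends to the ambient space of a suitable projective embedding. Thus abelian varieties, projective toric varieties, and their products all occur as invariant subvarieties. We show that attraction is far more restrictive. A subvariety $W\subset\bP^N$ is \emph{rationally connected} if its resolutions are. It has \emph{Picard number one} if every line bundle on $W$ is numerically equivalent to a rational multiple of $\cO_W(1)$.

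\begin{mainthm}\label{mainthm:necessary}
Let $A$ be an algebraic attracting set of an endomorphism of $\bP^N$ of degree at least two. Then every positive-dimensional irreducible component of $A$ is rationally connected and has Picard number one.
\end{mainthm}

There is no assumption on the singularities of $A$, which may be nonnormal and may have components of different dimensions. For instance, \emph{a variety birational to an abelian variety is never a component of an algebraic attracting set}. The same holds for a cone over an elliptic curve, and for a product of two varieties of positive dimension.

Earlier work on the problem mostly concerns the plane. An invariant curve has geometric genus at most one, by the Riemann--Hurwitz formula. Bonifant--Dabija~\cite{BD} studied the invariant curves of genus one in $\bP^2$, smooth or singular. Bonifant--Dabija--Milnor~\cite{BDM} showed that a smooth cubic can attract a set of positive measure, but that it is never an attracting set. To our knowledge the problem was still open for singular plane curves of genus one.

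In higher dimension, Sun--Zhao~\cite[Thm.~7.3.1]{SZ} recently proved that an invariant subvariety $W$ is rationally connected if $df$ has rank $\dim W$ at general points of $W$. This is the superattracting case, and the proof of \cite[Thm.~5.1.1]{SZ} shows that such a $W$ is an attracting set of an iterate. Their rank hypothesis provides a morphism of sheaves from $T_{\bP^N}|_W$ to the pullback of the tangent sheaf of $W$, at least generically. For a general attracting set the normal derivative does not vanish, and this morphism is not available. Theorem~\ref{mainthm:necessary} replaces the algebraic hypothesis by a topological one, and adds the conclusion on the Picard number.

Our second result supplies attracting sets, and solves the problem completely for curves.

\begin{mainthm}\label{mainthm:classification}
Let $A\subsetneq\bP^N$ be a nonempty algebraic subset. Call $A$ \emph{realizable} if it is an attracting set of some endomorphism of $\bP^N$ of degree at least two.
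\begin{enumerate}[label=\textup{(\roman*)},ref=\roman*,leftmargin=*]
\item (Proposition~\ref{prop:realization}) If $A$ is the image of a finite morphism $\bP^r\to\bP^N$, then $A$ is realizable.
\item (Corollary~\ref{cor:curves}) If $\dim A\leq1$, in particular if $N=2$, then $A$ is realizable if and only if all its one-dimensional components are rational.
\item (Corollary~\ref{cor:toric}) If $A$ is a normal $\mathbb{Q}$-factorial toric variety of positive dimension, then $A$ is realizable if and only if it has Picard number one.
\item (Corollary~\ref{cor:nonrational}) Some irreducible realizable varieties are not stably rational.
\end{enumerate}
\end{mainthm}

For $\dim A\geq2$ we do not obtain a full classification. We do not know whether every irreducible algebraic attracting set is a finite image of a projective space.

The proof of Theorem~\ref{mainthm:necessary} compares two estimates. The first is dynamical: if $W$ is a component of $A$, then the pullback by $f^n$ of a conormal covector at a general point of $W$ is small at \emph{all} preimages of that point in $W$, including the singular ones. To prove it we move $W$ inside $U$ by automorphisms of $\bP^N$, as in Dinh's construction of structural discs~\cite{Dinh}, and apply the maximum principle. The second estimate comes from the curvature of $\bP^N$. When a cohomology class on a curve or a surface in $\bP^N$ is lifted to the ambient cotangent bundle, the $\dbar$ of the lift is bounded from below in terms of the class, with a universal constant. For surfaces this is a quantitative form of an observation of Ellingsrud--Gruson--Peskine--Str\o mme~\cite{EGPS} on line bundles which extend to the first infinitesimal neighborhood. We construct lifts whose $\dbar$ is conormal and is concentrated near one general point, and we pull them back by $f^n$.

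If $W$ is not rationally connected, the class to be lifted is a one-form on a finite cover of $W$, provided by the work of Nakayama--Zhang~\cite{NZ} and Greb--Kebekus--Peternell~\cite{GKP}. Along a cuspidal divisor of $W$ such a form need not lift, even locally. Following Sun--Zhao~\cite[\S7.3]{SZ}, we reduce this difficulty to periodic divisors along which the map is unramified. Their rank hypothesis excludes these divisors. We show instead that, if the form does not lift, then the divisor carries a periodic point whose unstable manifold cannot fit into $A$.

Section~\ref{sec:preparation} collects the known results that we use. The two estimates are proved in Sections~\ref{sec:contraction} and~\ref{sec:curvature}. Rational connectedness is established in Section~\ref{sec:rc}, and the Picard number is treated in Section~\ref{sec:picard}. Section~\ref{sec:realization} contains the construction of attracting sets and the proof of Theorem~\ref{mainthm:classification}.

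\section{Preparation}\label{sec:preparation}

\subsection{Notations and terminology}\label{subsec:notations}
Varieties are complex, reduced and irreducible, and algebraic sets carry their reduced structure. We write $Y_{\rm reg}$ for the smooth locus of $Y$, and $\Omega$ for the cotangent bundle of $\bP^N$. Distances and norms on $\bP^N$ refer to the Fubini--Study metric. An endomorphism $g$ of a projective variety is \emph{polarized} if $g^*H\simeq H^{\otimes q}$ for an ample line bundle $H$ and an integer $q\geq2$. It is then finite and surjective. A \emph{quasi-\'etale cover} is a finite surjective morphism of normal varieties which is \'etale in codimension one. A smooth periodic point is \emph{repelling} if all its multipliers have modulus greater than one.

Until the end of Section~\ref{sec:picard} we fix $f$, a trapping region $U$, and its attracting set $A$, which we assume to be algebraic. The compact sets $f^n(\overline{f(U)})$ decrease to $A$. Hence $f(A)=A$ and
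\begin{equation}\label{eq:attraction}
\sup_{x\in U}\dist(f^n(x),A)\longrightarrow0 .
\end{equation}
Since $f$ is finite, it permutes the irreducible components of $A$. We fix one of them, $W$, and put $r:=\dim W$. The case $W=\bP^N$ is trivial, so we assume $0<r<N$. Replacing $f$ by an iterate does not change $A$, so we also assume $f(W)=W$.

The set $W^\circ:=W\cap A_{\rm reg}$ is Zariski open and dense in $W$. Near each of its points $A$ coincides with $W$. We denote by $\cN\subset\Omega|_{W^\circ}$ the conormal bundle of $W^\circ$.

\begin{defi}\label{def:cover}
An \emph{equivariant cover} of $W$ consists of a quasi-\'etale cover $\tau:V\to X$ of the normalization $X$ of $W$, and an endomorphism $g$ of $V$ such that $\nu\circ g=f\circ\nu$. Here $\nu$ is the composition $V\to X\to W\subset\bP^N$.
\end{defi}

The endomorphism $g$ is polarized by $\nu^*\cO(1)$. The normalization itself is an equivariant cover.

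\subsection{Polarized endomorphisms}
We need two consequences of known theorems.

\begin{lem}\label{lem:eigenform}
Let $Y$ be a normal projective variety with a polarized endomorphism. If $Y$ is not rationally connected, then there are a quasi-\'etale cover $V\to Y$, a lift $g:V\to V$ of the endomorphism, and a nonzero regular one-form $\theta$ on $V_{\rm reg}$ such that
\[
g^*\theta=\lambda\theta,\qquad|\lambda|>1 .
\]
\end{lem}

\begin{proof}
We use the following structure theorem, which is the combination of \cite[Thm.~1.3]{NZ} and \cite[Thm.~1.21]{GKP}. There are a quasi-\'etale cover $V\to Y$, a lift $g$ of the endomorphism, an abelian variety $B$ with a polarized endomorphism $g_B$, and a dominant rational map $\pi:V\dashrightarrow B$ with $\pi\circ g=g_B\circ\pi$, such that $\pi$ is birational to the maximal rationally connected fibration of a resolution of $V$.

Since $Y$ is not rationally connected, neither is $V$. Hence $\dim B>0$ and $\deg g_B>1$. This degree is the squared modulus of the determinant of $g_B^*$ on $\coh^0(B,\Omega^1_B)$. So $g_B^*$ has an eigenvector $\theta_B$ whose eigenvalue has modulus greater than one. A rational map to an abelian variety is regular at smooth points, and we take $\theta:=\pi^*\theta_B$.
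\end{proof}

\begin{lem}\label{lem:repelling}
Let $g$ be a polarized endomorphism of a projective variety $D$. Every nonempty Zariski-open subset of $D_{\rm reg}$ contains a repelling periodic point.
\end{lem}

\begin{proof}
If $D$ is a point, the condition on multipliers is empty. Otherwise $g$ induces a rational self-map of a resolution of $D$. Its dynamical degrees are $1,q,\ldots,q^{\dim D}$, so its topological degree is strictly larger than the other ones. For such a map the repelling periodic points equidistribute towards a probability measure which gives no mass to proper analytic subsets; see \cite{Guedj} and \cite[Thm.~1.1]{DNT}. These points are therefore Zariski dense.
\end{proof}

\subsection{Unstable manifolds}
Let $F$ be a germ of holomorphic self-map, possibly noninvertible, at a fixed point $p$ of a complex manifold. Let $\rho>1$ be smaller than the moduli of all the eigenvalues of $d_pF$ which lie outside the closed unit disc. Consider the points having a backward orbit $(p_n)$ in a small neighborhood of $p$ such that $\rho^n\dist(p_n,p)$ is bounded. By the unstable manifold theorem~\cite[Thm.~5.1]{HPS}, they form a germ of submanifold $W^u(p)$. It is complex analytic, being a limit of holomorphic graphs under the graph transform.

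\begin{lem}\label{lem:immersion}
Let $(V,g)$ be an equivariant cover of $W$. Let $x\in V_{\rm reg}$ be a repelling periodic point of $g$ at which $\tau$ is \'etale. Then $\nu$ is an immersion at $x$.
\end{lem}

\begin{proof}
Let $m$ be a period of $x$, and put $p:=\nu(x)$ and $F:=f^m$. The image $\beta$ of the germ $(V,x)$ is an irreducible component of the analytic germ $(W,p)$. As $\tau$ is \'etale at $x$, the map $(V,x)\to\beta$ is the normalization of $\beta$. Since $W$ is an irreducible component of $A$, the germ $\beta$ is also an irreducible component of $(A,p)$.

The local inverse of $g^m$ at $x$ is an exponential contraction. Projecting its orbits by $\nu$, and taking $\rho$ close to one, we get $\beta\subset W^u(p)$. A point with a backward orbit in $U$ belongs to $A$, so $W^u(p)\subset(A,p)$. The germ $W^u(p)$ is irreducible, hence equal to $\beta$. Thus $\beta$ is smooth, and its normalization is an isomorphism.
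\end{proof}

\section{Transverse contraction}\label{sec:contraction}

\subsection{Pullbacks of conormal covectors}
We turn the topological statement \eqref{eq:attraction} into an infinitesimal one. The Schwarz lemma on a ball centered on $W$ does not suffice, because the image of the ball under $f^n$ may spread along all of $A$. We apply it on a curve swept out by translates of $W$.

\begin{prop}\label{prop:contraction}
For every compact set $K\subset W^\circ$ there is a sequence $\varepsilon_n\to0$ such that
\[
\|\zeta\circ d_yf^n\|\leq\varepsilon_n\|\zeta\|
\]
whenever $y\in W$, $x:=f^n(y)\in K$ and $\zeta\in\cN_x$.
\end{prop}

\begin{proof}
By compactness it is enough to treat the points $x$ near a given point $x_0\in W^\circ$, and the large integers $n$. Choose affine coordinates $(z,w)\in\bC^r\times\bC^{N-r}$ centered at $x_0$, with $T_{x_0}W=\{w=0\}$. After a dilation, the intersection of $A$ with the compact set
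\[
Q:=\{|z|\leq1,\ |w|\leq1\}
\]
is a graph $w=\psi(z)$, where $\psi$ is holomorphic near $\{|z|\leq1\}$ and $|\psi|\leq1/2$. By \eqref{eq:attraction},
\[
\eta_n:=\sup\{|w-\psi(z)|\ :\ (z,w)\in Q\cap f^n(U)\}\longrightarrow0 .
\]
Fix $n$ with $\eta_n<1/2$. Then $f^n(U)$ does not meet $Q\cap\{|w|=1\}$.

There is $t_0>0$, independent of $n$, with the following property. If $\xi$ is a holomorphic vector field on $\bP^N$ with $\sup\|\xi\|\leq1$, then its flow satisfies $e^{t\xi}(W)\subset U$ for all complex $t$ with $|t|<t_0$. Fix such a vector field.

Let $x=(z_0,\psi(z_0))$ with $|z_0|<1$. Suppose first that every point of $W\cap f^{-n}(x)$ is a smooth point of $W$ at which $f^n|_W$ is \'etale. This excludes only a proper algebraic subset of values of $x$. A covector $\zeta\in\cN_x$ is the differential at $x$ of $\ell(w-\psi(z))$, for a linear form $\ell$ with $\|\ell\|\leq C\|\zeta\|$. Here and below $C$ depends only on $N$ and on the chart.

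Let $\Lambda\subset\bP^N$ be the closure of the affine subspace $\{z=z_0\}$. On the complement in $\Lambda$ of the sphere $\{|w|=1\}$, define a holomorphic function $h$ by
\[
h:=\ell(w-\psi(z_0))\ \text{ on the ball }\{|w|<1\},\qquad h:=0\ \text{ elsewhere}.
\]
Consider the analytic set
\[
\Gamma:=\{(t,a)\ :\ |t|<t_0,\ a\in W,\ f^n(e^{t\xi}a)\in\Lambda\}.
\]
It is proper over the disc $\{|t|<t_0\}$. Since $f^n(U)$ avoids the sphere, the function $u(t,a):=h(f^n(e^{t\xi}a))$ is holomorphic on $\Gamma$, and $|u|\leq\|\ell\|\eta_n$.

We claim that $u/t$ is holomorphic on $\Gamma$. Let $(0,a)\in\Gamma$. If $f^n(a)\notin Q$, then $u$ vanishes near $(0,a)$. If $f^n(a)\in Q$, then $f^n(a)=x$, and $z\circ f^n$ is a system of local coordinates on $W$ at $a$. By the implicit function theorem, $\Gamma$ is near $(0,a)$ the graph of a holomorphic map $t\mapsto a(t)$. Since $u(0,a)=0$, the claim follows.

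Now let $y\in W\cap f^{-n}(x)$, and let $\Gamma_0$ be the irreducible component of $\Gamma$ through $(0,y)$. It is a curve, and $t$ is a proper nonconstant map from $\Gamma_0$ to the disc. The maximum principle on $\Gamma_0\cap\{|t|\leq t_1\}$, for $t_1\to t_0$, gives
\[
|u/t|\leq\|\ell\|\eta_n/t_0\quad\text{on }\Gamma_0 .
\]
The value of $u/t$ at $(0,y)$ is $\zeta\bigl(d_yf^n(\xi(y)+a'(0))\bigr)$. The vector $d_yf^n(a'(0))$ is tangent to $W$, so it is annihilated by $\zeta$. Therefore
\[
|\zeta(d_yf^n(\xi(y)))|\leq C\eta_n\|\zeta\|/t_0 .
\]
By homogeneity, every unit tangent vector of $\bP^N$ is the value of a holomorphic vector field of supremum norm at most $C$. This proves the estimate, with $\varepsilon_n:=C^2\eta_n/t_0$, for $y$ outside a proper algebraic subset of $W$. It extends to all $y$ by continuity.
\end{proof}

\section{Curvature estimates}\label{sec:curvature}

\subsection{Forms along a map}\label{subsec:forms}
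Let $Z$ be a smooth projective variety of dimension $q\in\{1,2\}$, and let $\varphi:Z\to\bP^N$ be a morphism which is generically finite onto its image. A \emph{form along $\varphi$} is a smooth $(0,q-1)$-form $\sigma$ on $Z$ with values in $\varphi^*\Omega$. Composing with $\varphi^*\Omega\to\Omega^1_Z$ we obtain a scalar form $\sigma^t$ of bidegree $(1,q-1)$, the \emph{tangential part} of $\sigma$.

The form $\dbar\sigma$ has bidegree $(0,q)$. In this bidegree the $L^2$ norm does not require a metric on $Z$. If a form $\alpha$ with values in a Hermitian bundle is locally $a\,d\bar t_1\wedge\cdots\wedge d\bar t_q$, we set
\[
\|\alpha\|^2:=\int_Z|a|^2\prod_{j=1}^q i\,dt_j\wedge d\bar t_j ,
\]
and we do the same in bidegree $(q,0)$. Pullback by a generically finite surjective morphism multiplies this quantity by the degree.

Suppose that $\sigma^t$ is $\dbar$-closed. By Hodge theory its Dolbeault class contains a $d$-closed form $c$, whose de Rham class is well defined. We put
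\[
\cE(\sigma):=i\int_Zc\wedge\bar c\quad\text{if }q=1,\qquad
\cE(\sigma):=-\int_Zc\wedge\bar c\quad\text{if }q=2 .
\]

\begin{prop}\label{prop:curvature}
There is an absolute constant $C_0$ such that $\cE(\sigma)\leq C_0\|\dbar\sigma\|^2$ for every such $Z$ and $\varphi$, and every form $\sigma$ along $\varphi$ with $\dbar\sigma^t=0$.
\end{prop}

What matters is that $C_0$ does not depend on $Z$ or $\varphi$. We fix some notation for the proof. Let $z_0,\ldots,z_N$ be the homogeneous coordinates, pulled back to sections of $\varphi^*\cO(1)$, and let $\cL:=\varphi^*\cO(-1)$. Let $\nabla$ denote the $(1,0)$-part of the Chern connections of these bundles. Let $\omega\geq0$ be the curvature form $i\Theta(\varphi^*\cO(1))$. It is a K\"ahler form on the dense Zariski-open set $Z'$ where $\varphi$ is an immersion. With the Hermitian pairing understood, we have
\begin{equation}\label{eq:euler}
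i\sum_{j=0}^N\nabla z_j\wedge\overline{\nabla z_j}=\omega,\qquad
\dbar\nabla z_j=-i\omega z_j .
\end{equation}
By unitary invariance, it suffices to check the first identity at $[1:0:\cdots:0]$, where it is immediate. The Euler sequence embeds $\varphi^*\Omega$ in $\cL^{\oplus(N+1)}$, and we normalize the metric of $\Omega$ so that this embedding is isometric. Thus a form along $\varphi$ has $\cL$-valued components $\sigma_0,\ldots,\sigma_N$, and
\begin{equation}\label{eq:tangential}
\sigma^t=\sum_j\sigma_j\wedge\nabla z_j,\qquad\|\dbar\sigma\|^2=\sum_j\|\dbar\sigma_j\|^2 .
\end{equation}

\subsection{Curves}
\begin{proof}[Proof of Proposition~\ref{prop:curvature} for $q=1$]
The curvature form of $\cL$ is $-\omega$. The Bochner--Kodaira identity for the smooth section $\sigma_j$ therefore reads
\[
\|\dbar\sigma_j\|^2=\|\nabla\sigma_j\|^2+\int_Z|\sigma_j|^2\omega .
\]
By \eqref{eq:euler}, \eqref{eq:tangential} and the Cauchy--Schwarz inequality, $i\sigma^t\wedge\overline{\sigma^t}\leq\sum_j|\sigma_j|^2\omega$. Since $c=\sigma^t$ in this case, integration gives $\cE(\sigma)\leq\|\dbar\sigma\|^2$.
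\end{proof}

\subsection{Surfaces}
In this subsection $q=2$, and $C$ denotes absolute constants. We write $\|\cdot\|_\omega$ for the $L^2$ norm on the K\"ahler manifold $(Z',\omega)$, and $dV_\omega$ for its volume form. For an $\cL$-valued $(0,1)$-form $s$, let $s^*$ be the $\cL^{-1}$-valued $(1,0)$-form obtained from $\bar s$ by means of the metric. Up to a nonzero absolute constant, the scalar product of two such forms $s_1,s_2$ is $\int s_1\wedge s_2^*\wedge\omega$. In particular, it is finite for forms which are smooth on $Z$.

We use the following version of H\"ormander's theorem; see \cite[Thm.~4.1]{Demailly82} or \cite[Ch.~VIII, Thm.~6.1 and Lem.~6.3]{DemaillyBook}. If $\Xi$ is a measurable $\cL^{-1}$-valued $(2,1)$-form with $\|\Xi\|_\omega<\infty$, then $\Xi$ has locally square integrable coefficients on $Z$. If moreover $\dbar\Xi=0$ on $Z$, then $\Xi=\dbar v$ on $Z$ for an $\cL^{-1}$-valued $(2,0)$-form $v$ with $\|v\|\leq C\|\Xi\|_\omega$.

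\begin{lem}\label{lem:approximation}
For every smooth $\cL$-valued $(0,1)$-form $s$ on $Z$,
\[
\inf_u\|s-\dbar u\|_\omega\leq C\|\dbar s\|,
\]
where $u$ ranges over the smooth sections of $\cL$ on $Z$.
\end{lem}

\begin{proof}
Let $\cH$ be the Hilbert space of $\cL$-valued $(0,1)$-forms on $Z'$ with finite norm $\|\cdot\|_\omega$. Let $s_0$ be the projection of $s$ onto the orthogonal complement in $\cH$ of the forms $\dbar u$. The infimum to be estimated is $\|s_0\|_\omega$.

Put $\Xi:=s_0^*\wedge\omega$, so that $\|\Xi\|_\omega\leq C\|s_0\|_\omega$. Orthogonality says that $\int_Z\dbar u\wedge\Xi=0$ for all $u$, that is, $\dbar\Xi=0$ on $Z$. Write $\Xi=\dbar v$ with $\|v\|\leq C\|s_0\|_\omega$. Then
\[
\|s_0\|_\omega^2=\langle s,s_0\rangle\leq C\Bigl|\int_Zs\wedge\dbar v\Bigr|
=C\Bigl|\int_Z\dbar s\wedge v\Bigr|\leq C\|\dbar s\|\,\|s_0\|_\omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curvature} for $q=2$]
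Let $u_0,\ldots,u_N$ be smooth sections of $\cL$. Put
\[
s_j:=\sigma_j-\dbar u_j,\qquad\gamma:=\sum_ju_j\nabla z_j,\qquad\beta:=\sum_js_j\wedge\nabla z_j .
\]
By \eqref{eq:euler} and \eqref{eq:tangential} we have $\sigma^t=\dbar\gamma+a\omega+\beta$ for a smooth function $a$. Also $\sigma^t=c+\dbar\gamma_0$ for a smooth $(1,0)$-form $\gamma_0$. The closed form $c':=c+d(\gamma_0-\gamma)$ has no $(0,2)$-part, and its $(1,1)$-part is $a\omega+\beta$.

For a $(2,0)$-form $\alpha$, one has $\alpha\wedge\bar\alpha\geq0$. On $Z'$ write $a\omega+\beta=a'\omega+\beta_0$, where $\beta_0$ is the primitive part of $\beta$. The pointwise Hodge--Riemann relations give
\[
(a'\omega+\beta_0)\wedge\overline{(a'\omega+\beta_0)}
=|a'|^2\omega^2-|\beta_0|^2_\omega\,dV_\omega\geq-|\beta|_\omega^2\,dV_\omega .
\]
By the first identity in \eqref{eq:euler}, the function $\sum_j|\nabla z_j|^2_\omega$ is an absolute constant. Hence
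\[
\cE(\sigma)=-\int_Zc'\wedge\overline{c'}\leq\|\beta\|_\omega^2\leq C\sum_j\|s_j\|_\omega^2 .
\]
We take the infimum over the $u_j$ and apply Lemma~\ref{lem:approximation}.
\end{proof}

\subsection{Forms with conormal error}
We now combine this estimate with the dynamics.

\begin{defi}
Suppose that $\varphi(Z)\subset W$. A form $\sigma$ along $\varphi$ has \emph{conormal error} if the support of $\dbar\sigma$ is contained in $\varphi^{-1}(W^\circ)$, and $\dbar\sigma$ takes values in $\varphi^*\cN$ there.
\end{defi}

Conormal covectors annihilate the image of $d\varphi$. So such a form satisfies $\dbar\sigma^t=0$.

\begin{prop}\label{prop:sign}
If $\sigma$ has conormal error, then $\cE(\sigma)\leq0$.
\end{prop}

\begin{proof}
The map $f^n:W\to W$ is finite and surjective. Let $Z_n$ be a resolution of an irreducible component, dominating $Z$, of the fiber product of $\varphi$ and $f^n|_W$. We get a generically finite surjective morphism $p_n:Z_n\to Z$ and a morphism $\varphi_n:Z_n\to W$ with $f^n\circ\varphi_n=\varphi\circ p_n$. In particular $\varphi_n$ is generically finite onto its image.

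The transpose of $df^n$ is a holomorphic bundle map $p_n^*\varphi^*\Omega\to\varphi_n^*\Omega$. Let $\sigma_n$ be the image of $p_n^*\sigma$. It is a form along $\varphi_n$. By the chain rule $\sigma_n^t=p_n^*\sigma^t$, so
\[
\cE(\sigma_n)=\deg(p_n)\,\cE(\sigma).
\]
The form $\dbar\sigma_n$ is the image of $p_n^*\dbar\sigma$ under the same bundle map. Proposition~\ref{prop:contraction}, for the compact set $K:=\varphi(\operatorname{supp}\dbar\sigma)$, gives
\[
\|\dbar\sigma_n\|^2\leq\varepsilon_n^2\deg(p_n)\,\|\dbar\sigma\|^2 .
\]
Apply Proposition~\ref{prop:curvature} to $\sigma_n$ and divide by $\deg(p_n)$. We obtain $\cE(\sigma)\leq C_0\varepsilon_n^2\|\dbar\sigma\|^2$, and we let $n\to\infty$.
\end{proof}

\section{Rational connectedness}\label{sec:rc}

\subsection{Lifting an expanded form in codimension one}
Let $(V,g)$ be an equivariant cover of $W$. Let $\cM\subset\Omega^1_V$ be the image of $\nu^*\Omega$. Its sections are the one-forms which lift locally to the ambient cotangent bundle. The two sheaves agree wherever $V$ is smooth and $\nu$ is an immersion, and in particular on a dense Zariski-open set. Since $\nu\circ g=f\circ\nu$, pullback by $g$ preserves $\cM$.

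\begin{prop}\label{prop:lifting}
Let $\theta$ be a regular one-form on $V_{\rm reg}$ with $g^*\theta=\lambda\theta$ and $|\lambda|>1$. Then $\theta$ is a section of $\cM$ outside an algebraic subset of $V$ of codimension at least two.
\end{prop}

The reduction to a periodic divisor, and the description of $\Omega^1_V/\cM$ along it, are taken from Step~2 of the proof of \cite[Thm.~7.3.1]{SZ}.

\begin{proof}
Call a prime divisor of $V$ \emph{bad} if $\theta\notin\cM$ at its generic point. Since $V$ is normal, we have to show that there is no bad divisor. There are finitely many of them. If $g(D)$ is not bad, then $\lambda\theta=g^*\theta$ belongs to $\cM$ at the generic point of $D$. So $g$ maps bad divisors to bad divisors. Suppose that there is one. Then some bad divisor $D$ is periodic, and after passing to an iterate we may assume $g(D)=D$.

\emph{Step 1: the quotient $\Omega^1_V/\cM$ along $D$.}
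Let $R$ be the local ring of $V$ at the generic point of $D$, and let $t$ be a uniformizer. The morphism $\nu|_D$ is finite. So we can choose $b_1,\ldots,b_{r-1}\in R$, pulled back from functions on $\bP^N$ regular at the generic point of $\nu(D)$, whose restrictions to $D$ form a transcendence basis of $\bC(D)$. By the conormal sequence of $D$ and Nakayama's lemma, the forms $db_1,\ldots,db_{r-1},dt$ generate the stalk of $\Omega^1_V$. The forms $db_i$ belong to $\cM$. Hence the stalk $T$ of $\Omega^1_V/\cM$ is a torsion $R$-module generated by $dt$, and
\[
T\simeq(R/t^kR)\,dt
\]
for some $k\geq0$. As $D$ is bad, the class of $\theta$ in $T$ is $u\,t^j\,dt$, with $u\in R^*$ and $0\leq j<k$.

\emph{Step 2: the normal derivative along $D$.}
For $m\geq1$, write $t\circ g^m=v_mt^e$ with $v_m\in R^*$ and $e\geq1$. In $T$ we have $dv_m=v'\,dt$ for some $v'\in R$. Pullback by $g^m$ acts on $T$, and the equation $(g^m)^*\theta=\lambda^m\theta$ becomes
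\[
(u\circ g^m)\,v_m^j\,(ev_m+tv')\,t^{e(j+1)-1}\equiv\lambda^mu\,t^j\pmod{t^k}.
\]
The factor in front of the power of $t$ on the left is a unit, and $j<k$. Thus $e(j+1)-1=j$, that is, $e=1$. Comparing leading coefficients, we find
\begin{equation}\label{eq:cocycle}
(u\circ g^m)\,v_m^{j+1}=\lambda^mu\qquad\text{in }\bC(D).
\end{equation}

\emph{Step 3: a repelling point on $D$.}
Let $D^\circ$ be a dense Zariski-open subset of $D$ at whose points $V$ and $D$ are smooth, $\tau$ is \'etale, $t$ is a local equation of $D$, and $u$ is regular and nonzero. By Lemma~\ref{lem:repelling}, some $x\in D^\circ$ is a repelling fixed point of $g^m|_D$ for some $m\geq1$.

The function $t\circ g^m$ is regular at $x$ and vanishes on $D$, so $v_m$ is regular at $x$. Its value $v_m(x)$ is the eigenvalue of $d_xg^m$ on $T_xV/T_xD$. Evaluating \eqref{eq:cocycle} at $x$ gives $v_m(x)^{j+1}=\lambda^m$, so $|v_m(x)|>1$. Therefore $x$ is a repelling periodic point of $g$ on $V$. By Lemma~\ref{lem:immersion}, $\nu$ is an immersion at $x$. Then $\cM=\Omega^1_V$ near $x$, and $D$ is not bad. This is a contradiction.
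\end{proof}

\subsection{Proof of rational connectedness}
We prove a little more than what is stated in Theorem~\ref{mainthm:necessary}.

\begin{thm}\label{thm:rc}
Every equivariant cover of $W$ is rationally connected. In particular $W$ is rationally connected.
\end{thm}

\begin{proof}
Suppose not. A composition of quasi-\'etale covers is quasi-\'etale. So Lemma~\ref{lem:eigenform} provides an equivariant cover $(V,g)$ and a nonzero regular one-form $\theta$ on $V_{\rm reg}$ with $g^*\theta=\lambda\theta$ and $|\lambda|>1$. By Proposition~\ref{prop:lifting}, $\theta$ is a section of $\cM$ on an open set $V^\circ\subset V_{\rm reg}$ whose complement in $V$ has codimension at least two.

Let $Z$ be the intersection of $r-1$ general hyperplane sections of $V$, in some projective embedding. If $r=1$ this means $Z=V$. By Bertini's theorem $Z$ is a smooth connected projective curve, and it is contained in $V^\circ$. It passes through a general point of $V$ with a general tangent direction. Hence $\theta$ induces a nonzero holomorphic one-form $\theta_Z$ on $Z$. Moreover there is a point $o\in Z$ such that $\nu$ maps a neighborhood of $o$ in $V$ biholomorphically onto an open subset of $W^\circ$. Let $\Delta\subset Z$ be a small disc centered at $o$ in this neighborhood, and let $\varphi:=\nu|_Z$.

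The section $\theta|_Z$ of $\Omega^1_V|_Z$ lies in the image of the morphism of coherent sheaves $\varphi^*\Omega\to\Omega^1_V|_Z$. The curve $Z\setminus\{o\}$ is affine, so $\theta|_Z$ has a regular lift $\sigma'$ on it. It also has a holomorphic lift $\sigma''$ on $\Delta$. On $\Delta\setminus\{o\}$ the difference $\sigma''-\sigma'$ takes values in $\varphi^*\cN$. Let $\chi$ be a smooth function with compact support in $\Delta$, equal to one near $o$. Then
\[
\sigma:=(1-\chi)\sigma'+\chi\sigma''
\]
is a smooth section of $\varphi^*\Omega$ on $Z$, with $\sigma^t=\theta_Z$ and $\dbar\sigma=\dbar\chi\otimes(\sigma''-\sigma')$. So $\sigma$ has conormal error. But
\[
\cE(\sigma)=i\int_Z\theta_Z\wedge\overline{\theta_Z}>0,
\]
which contradicts Proposition~\ref{prop:sign}.
\end{proof}

\section{The Picard number}\label{sec:picard}

\subsection{Lifting a Chern class on a surface}
In the last proof we removed a point from a curve to make it affine. On a surface we use Lichtenbaum's theorem instead: on a nonproper variety of dimension $n$, the group $\coh^n$ of every coherent algebraic sheaf vanishes (see \cite{Kleiman}).

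\begin{lem}\label{lem:square}
Let $S\subset W$ be an irreducible surface which meets $W^\circ$, and let $L$ be a line bundle on $W$. Then $L^2\cdot S\geq0$.
\end{lem}

\begin{proof}
Let $\varphi:Z\to S$ be a resolution which is an isomorphism over $S_{\rm reg}$. Pick $o\in S_{\rm reg}\cap W^\circ$, and regard it also as a point of $Z$. If $(g_{\alpha\beta})$ are transition functions of $L$, the cocycle $(dg_{\alpha\beta}/g_{\alpha\beta})$ defines a class $a\in\coh^1(S,\Omega^1_W|_S)$. Its image in $\coh^1(Z,\Omega^1_Z)$ is a nonzero constant multiple of $c_1(\varphi^*L)$. Let $c$ be a closed $(1,1)$-form representing this image.

Consider the exact sequence of coherent sheaves
\[
0\longrightarrow\cK\longrightarrow\Omega|_S\longrightarrow\Omega^1_W|_S\longrightarrow0
\]
which defines $\cK$. By Lichtenbaum's theorem $\coh^2(S\setminus\{o\},\cK)=0$. So the restriction of $a$ lifts to $\coh^1(S\setminus\{o\},\Omega|_S)$. Pull such a lift back to $Z\setminus\{o\}$, and represent it by a smooth $\dbar$-closed $(0,1)$-form $\sigma'$ with values in $\varphi^*\Omega$. Then $(\sigma')^t-c$ is $\dbar$-exact on $Z\setminus\{o\}$.

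Let $\Delta\subset Z$ be a small ball centered at $o$, with $\varphi(\Delta)\subset W^\circ$. On $\Delta$ choose a holomorphic splitting
\[
\varphi^*\Omega\simeq\varphi^*\Omega^1_W\oplus\varphi^*\cN .
\]
The class $a$ vanishes on the Stein manifold $\Delta$. So the first component of $\sigma'$ is $\dbar$-exact on $\Delta\setminus\{o\}$. There we can write
\[
\sigma'=\dbar v+\kappa,
\]
where $v$ is a smooth section of $\varphi^*\Omega$, and $\kappa$ is a $\dbar$-closed $(0,1)$-form with values in $\varphi^*\cN$. Let $\chi$ be a smooth function with compact support in $\Delta$, equal to one near $o$. The form
\[
\sigma:=\sigma'-\dbar(\chi v)-\chi\kappa
\]
vanishes near $o$, so it extends smoothly to $Z$. Since $\dbar\sigma=-\dbar\chi\wedge\kappa$, it has conormal error.

We check that $\sigma^t$ has the Dolbeault class of $c$. As $\kappa^t=0$, we have $\sigma^t-c=\dbar\gamma$ on $Z\setminus\{o\}$ for a smooth $(1,0)$-form $\gamma$. On $\Delta$ we also have $\sigma^t-c=\dbar\gamma'$ for a smooth $(1,0)$-form $\gamma'$. The holomorphic form $\gamma-\gamma'$ extends across $o$ by Hartogs' theorem. So $\gamma$ extends smoothly to $Z$, as required.

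It follows that $\cE(\sigma)$ is a positive multiple of $-L^2\cdot S$. Proposition~\ref{prop:sign} concludes the proof.
\end{proof}

\begin{thm}\label{thm:picard}
The variety $W$ has Picard number one.
\end{thm}

\begin{proof}
This is clear if $r=1$, so let $r\geq2$. Let $L$ be a line bundle on $W$, put $H:=\cO_W(1)$, and let $\Gamma_1,\Gamma_2\subset W$ be irreducible curves. We have to show that the ratio $(L\cdot\Gamma_i)/(H\cdot\Gamma_i)$ does not depend on $i$.

Cut $W$ by $r-2$ general hypersurfaces of large degree containing $\Gamma_1\cup\Gamma_2$. By Bertini's theorem we get an irreducible surface $S$ which contains both curves and meets $W^\circ$. Choose integers $a>0$ and $b$ such that $L':=L^{\otimes a}\otimes H^{\otimes b}$ satisfies $L'\cdot H\cdot S=0$. By Lemma~\ref{lem:square}, $(L')^2\cdot S\geq0$. Since $H^2\cdot S>0$, the Hodge index theorem shows that the pullback of $L'$ to a resolution of $S$ is numerically trivial. Each $\Gamma_i$ is the image of a curve of that resolution. Hence $L'\cdot\Gamma_i=0$, and both ratios equal $-b/a$.
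\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:necessary}]
After the reductions of \S\ref{subsec:notations}, this is the combination of Theorems~\ref{thm:rc} and~\ref{thm:picard}.
\end{proof}

\begin{rem}
The map $f$ was only used on $U$. So Theorem~\ref{mainthm:necessary} also holds for a rational self-map of $\bP^N$ of algebraic degree at least two which is holomorphic on the trapping region.
\end{rem}

\section{Construction of attracting sets}\label{sec:realization}

In this section $f$ and $A$ are no longer fixed. We give a sufficient condition for realizability and compare it with Theorem~\ref{mainthm:necessary}.

\subsection{Finite images of projective spaces}

\begin{prop}\label{prop:realization}
Let $A\subsetneq\bP^N$ be an algebraic set with irreducible components $A_1,\ldots,A_s$. Suppose that each $A_i$ is the image of a finite morphism $\bP^{r_i}\to\bP^N$, and that $A_i\cap A_j$ is finite for $i\neq j$. Then $A$ is an attracting set of an endomorphism of $\bP^N$ of degree at least two.
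\end{prop}

\begin{proof}
Near $A_i$ we use a map which factors through $\bP^{r_i}$. We glue the first-order jets of these maps along $A$, and extend the result to $\bP^N$.

Let $\Phi_i:\bC^{r_i+1}\to\bC^{N+1}$ be a homogeneous lift, of degree $e_i\geq1$, of the morphism onto $A_i$. Let $\cI_i$ be the ideal sheaf of $A_i$, and put $\cJ:=\bigcap_i\cI_i^2$. Let $\Sigma$ be the finite set of points which lie on at least two components. The cokernel of the injection
\begin{equation}\label{eq:gluing}
\cO_{\bP^N}/\cJ\longrightarrow\bigoplus_i\cO_{\bP^N}/\cI_i^2
\end{equation}
is supported on $\Sigma$. Choose $k\geq1$ such that its stalk at each $p\in\Sigma$ is annihilated by $\fm_p^k$. Choose also a linear form $\ell$ without zeros on $\Sigma$, a lift $\hat p\in\bC^{N+1}\setminus\{0\}$ of each $p\in\Sigma$, and for $p\in\Sigma\cap A_i$ a vector $a_{i,p}$ with $\Phi_i(a_{i,p})=\hat p$.

Let $d$ be a large common multiple of the $e_i$. Take $P_i$ general among the $(r_i+1)$-tuples of forms of degree $d/e_i$ which satisfy
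\[
P_i\equiv\ell^{d/e_i}a_{i,p}\pmod{\fm_p^k}\qquad\text{for all }p\in\Sigma\cap A_i .
\]
For large $d$ such tuples exist, and vanishing at a given point of $A_i\setminus\Sigma$ imposes $r_i+1$ independent conditions on them. Since $\dim A_i=r_i$ and $a_{i,p}\neq0$, the tuple $P_i$ has no zero on $A_i$. It therefore defines a finite, hence surjective, morphism $A_i\to\bP^{r_i}$.

The tuple $G_i:=\Phi_i\circ P_i$ has degree $d$, and $G_i\equiv\ell^d\hat p$ modulo $\fm_p^k$ at each $p\in\Sigma\cap A_i$. By the choice of $k$, the family $(G_i)_i$ has zero image in the cokernel of \eqref{eq:gluing}, twisted by $\cO(d)^{\oplus(N+1)}$. For large $d$ we have $\coh^1(\bP^N,\cJ(d))=0$. So there is an $(N+1)$-tuple $F$ of forms of degree $d$ such that
\begin{equation}\label{eq:jet}
F\equiv G_i\pmod{\cI_i^2}\qquad\text{for all }i .
\end{equation}
For large $d$ the sheaf $\cJ(d)$ is also globally generated. Adding to $F$ a general tuple of its sections, we may assume, by the same dimension count as before, that $F$ has no zero outside $A$. On $A_i$ it agrees with $G_i$, which has no zero. Thus $F$ defines an endomorphism $f$ of $\bP^N$, and $f(A_i)=A_i$.

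Let $h_1,\ldots,h_l$ be forms of a common degree $e$ which generate $\cI_i$. Put $\delta_i([z]):=\max_j|h_j(z)|/\|z\|^e$. Since $h_j\circ G_i=0$, it follows from \eqref{eq:jet} that $h_j\circ F$ is a section of $\cI_i^2(de)$. By compactness, $\delta_i\circ f\leq C\delta_i^2$ for some constant $C$. For small $\epsilon>0$ we then have $\delta_i\circ f\leq\delta_i/2$ on $U_i:=\{\delta_i<\epsilon\}$. Hence $\bigcup_iU_i$ is a trapping region, and its attracting set is $A$.
\end{proof}

\subsection{Consequences and examples}
The next three corollaries complete the proof of Theorem~\ref{mainthm:classification}.

\begin{cor}\label{cor:curves}
A nonempty algebraic subset of $\bP^N$ of dimension at most one is realizable if and only if all its one-dimensional components are rational.
\end{cor}

\begin{proof}
A rationally connected curve is rational, so the condition is necessary by Theorem~\ref{mainthm:necessary}. Distinct irreducible components have finite intersection, so it is sufficient by Proposition~\ref{prop:realization}.
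\end{proof}

\begin{cor}\label{cor:toric}
A normal $\mathbb{Q}$-factorial toric subvariety $W\subsetneq\bP^N$ of dimension $r>0$ is realizable if and only if it has Picard number one.
\end{cor}

\begin{proof}
Necessity is part of Theorem~\ref{mainthm:necessary}. Suppose that the Picard number is one. Then the fan of $W$ is complete and simplicial with $r+1$ rays. Their generators satisfy a relation $\sum_ia_iv_i=0$ with positive integers $a_i$. With respect to the sublattice spanned by the vectors $a_iv_i$, the same fan defines $\bP^r$. We get a finite surjective morphism $\bP^r\to W$, and Proposition~\ref{prop:realization} applies.
\end{proof}

Rationally connected surfaces are rational. So every proper algebraic attracting set in $\bP^3$ has rational components. In high dimension, rational connectedness cannot be improved to rationality. This was first shown by an example of Sun--Zhao~\cite[\S7.2]{SZ}, which is even postcritically finite. Without that requirement there is a short argument.

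\begin{cor}\label{cor:nonrational}
Some irreducible realizable varieties are not stably rational.
\end{cor}

\begin{proof}
Saltman~\cite{Saltman} constructed a finite group $G$ and a complex representation $E$ such that $E/G$ is not stably rational. The projective variety $\bP(E\oplus\bC)/G$ is birational to $E/G$ and is a finite image of a projective space. By Proposition~\ref{prop:realization}, it is realizable in each of its projective embeddings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD}
A.~Bonifant and M.~Dabija, \emph{Self-maps of $\mathbb{P}^2$ with invariant elliptic curves}, Complex manifolds and hyperbolic geometry, Contemp. Math., vol.~311, Amer. Math. Soc., 2002, pp.~1--25.

\bibitem{BDM}
A.~Bonifant, M.~Dabija, and J.~Milnor, \emph{Elliptic curves as attractors in $\mathbb{P}^2$. Part 1: Dynamics}, Experiment. Math. \textbf{16} (2007), 385--420.

\bibitem{Demailly82}
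J.-P.~Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem{DemaillyBook}
J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, 2012.

\bibitem{Dinh}
T.-C.~Dinh, \emph{Attracting current and equilibrium measure for attractors on $\mathbb{P}^k$}, J. Geom. Anal. \textbf{17} (2007), 227--244.

\bibitem{DNT}
T.-C.~Dinh, V.-A.~Nguy\^en, and T.~T.~Truong, \emph{Equidistribution for meromorphic maps with dominant topological degree}, Indiana Univ. Math. J. \textbf{64} (2015), 1805--1828.

\bibitem{EGPS}
G.~Ellingsrud, L.~Gruson, C.~Peskine, and S.~A.~Str\o mme, \emph{On the normal bundle of curves on smooth projective surfaces}, Invent. Math. \textbf{80} (1985), 181--184.

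\bibitem{Fakhruddin}
N.~Fakhruddin, \emph{Questions on self maps of algebraic varieties}, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem{FS}
J.~E.~Forn\ae ss and N.~Sibony, \emph{Dynamics of $\mathbb{P}^2$ (examples)}, Laminations and foliations in dynamics, geometry and topology, Contemp. Math., vol.~269, Amer. Math. Soc., 2001, pp.~47--85.

\bibitem{FW}
J.~E.~Forn\ae ss and B.~Weickert, \emph{Attractors in $\mathbb{P}^2$}, Several complex variables, Math. Sci. Res. Inst. Publ., vol.~37, Cambridge Univ. Press, 1999, pp.~297--307.

\bibitem{GKP}
D.~Greb, S.~Kebekus, and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016), 1965--2004.

\bibitem{Guedj}
V.~Guedj, \emph{Ergodic properties of rational mappings with large topological degree}, Ann. of Math. (2) \textbf{161} (2005), 1589--1607.

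\bibitem{HPS}
M.~W.~Hirsch, C.~C.~Pugh, and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Math., vol.~583, Springer, 1977.

\bibitem{JW}
M.~Jonsson and B.~Weickert, \emph{A nonalgebraic attractor in $\mathbb{P}^2$}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2999--3002.

\bibitem{Kleiman}
S.~L.~Kleiman, \emph{On the vanishing of $H^n(X,F)$ for an $n$-dimensional variety}, Proc. Amer. Math. Soc. \textbf{18} (1967), 940--944.

\bibitem{NZ}
N.~Nakayama and D.-Q.~Zhang, \emph{Polarized endomorphisms of complex normal varieties}, Math. Ann. \textbf{346} (2010), 991--1018.

\bibitem{Saltman}
D.~J.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem{SZ}
R.~Sun and S.~Zhao, \emph{Postcritically finite endomorphisms II: algebraic core and Fatou sets}, preprint, 2026, arXiv:2610.12246.

\bibitem{Taflin}
J.~Taflin, \emph{Attracting currents and equilibrium measures for quasi-attractors of $\mathbb{P}^k$}, Invent. Math. \textbf{213} (2018), 83--137.

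\end{thebibliography}

\end{document}
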